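\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\IZ}^p}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\isog}{\rightsquigarrow}
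\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Isogenies between K3 Surfaces via Frobenius Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem on the existence of isogenous K3 surfaces in characteristic $p$ with prescribed crystalline and \'etale lattices. The main step is an elementary statement: after a Frobenius twist, any two K3 crystals in the same isocrystal are strongly divisible for a common filtration. A single lifting over the Witt vectors then produces the isogeny, whatever the height of the surface. The proof works over every algebraically closed field, and it lowers the bound on $p$ from $18d+4$ to $2d+4$, where $2d$ is the degree.
\end{abstract}

\section{Introduction}

The K3 surfaces isogenous to a complex projective K3 surface $X$ are governed by lattices. By the surjectivity of the period map and a theorem of Buskin \cite{Buskin}, every even unimodular lattice in $H^2(X,\IQ)$ is the integral cohomology of a K3 surface which is related to $X$ by an algebraic correspondence. Yang \cite{Yang} proved an analogue over $\bar{\IF}_p$, and the purpose of this paper is to give a simple proof of his theorem.

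Let $k$ be an algebraically closed field of characteristic $p>2$, let $W=W(k)$, and let $\sigma$ be the Frobenius of $W$. The two definitions below are taken from \cite{Yang} and \cite{Ogus}.

\begin{definition}
An \textit{isogeny} $f:X\isog X'$ between K3 surfaces over $k$ is an algebraic cycle on $X\times X'$ with $\IQ$-coefficients which induces isometries $f^*$ from $H^2_\et(X',\IA^p_f)$ onto $H^2_\et(X,\IA^p_f)$ and from $H^2_\cris(X'/W)[1/p]$ onto $H^2_\cris(X/W)[1/p]$.
\end{definition}

\begin{definition}\label{def:K3}
A \textit{K3 crystal} is a self-dual quadratic lattice $M$ over $W$ with a $\sigma$-linear injection $\varphi:M\to M$ such that $p^2M\subset\varphi(M)$, the reduction of $\varphi$ modulo $p$ has rank $1$, and $\pair{\varphi x}{\varphi y}=p^2\sigma\pair{x}{y}$ for all $x,y\in M$.
\end{definition}

A \textit{quasi-polarization} of degree $2d$ on $X$ is a nef line bundle $\xi$ with $\xi^2=2d>0$. We write $P^2$ for the orthogonal complement of $c_1(\xi)$ in $H^2$.

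\begin{theorem}\label{main}
Let $(X,\xi)$ be a quasi-polarized K3 surface of degree $2d$ over $k$, with $p>2d+4$. Suppose we are given
\begin{enumerate}[label=\upshape{(\roman*)}]
\item a $W$-lattice $M_p\subset P^2_\cris(X/W)[1/p]$ which is a K3 crystal for the induced pairing and Frobenius;
\item the image $M^p$ of an isometric embedding $P^2_\et(X,\Zhat)\hookrightarrow P^2_\et(X,\IA^p_f)$.
\end{enumerate}
Then there are a quasi-polarized K3 surface $(X',\xi')$ of degree $2d$ over $k$ and an isogeny $f:X\isog X'$ such that $f^*c_1(\xi')=c_1(\xi)$ in crystalline and in \'etale cohomology, and
\[
f^*P^2_\cris(X'/W)=M_p,\qquad f^*P^2_\et(X',\Zhat)=M^p .
\]
\end{theorem}

For $k=\bar{\IF}_p$ and $p>18d+4$ this is \cite[Thm~1.4]{Yang}. The original proof goes through the Kuga--Satake map to integral models of Shimura varieties and Kisin's description of their isogeny classes \cite{Modp}. It uses Nygaard--Ogus liftings \cite{NO} in the finite height case and the Tate conjecture in the supersingular case.

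The closest earlier work is that of Bragg and Yang \cite[Thm~1.4]{BY}. They obtain $X'$ by reducing a K3 surface isogenous to a lifting, and they use integral $p$-adic Hodge theory to control its crystalline cohomology. We borrow this outline. Their argument also needs their existence theorem for derived isogenies \cite[Thm~1.2]{BY}, which rests on crystalline B-fields and moduli of twisted sheaves, as well as Lubin--Tate theory and a $p$-adic Hodge theoretic characterization of Nygaard--Ogus liftings. In return it covers lattices that do not contain the class of $\xi$, which we do not treat.

We replace all of these tools by the following piece of linear algebra, which we have not found in the literature. Put $\Phi=\varphi/p$.

\begin{proposition}\label{introprop}
Let $M$ and $M'$ be K3 crystals of rank at least $3$ spanning the same quadratic isocrystal $V$. There are an integer $n$ and an isotropic vector $\omega\in V$ such that $\Phi^nM$ and $M'$ are both strongly divisible for the filtration $W[1/p]\cdot\omega\subset\omega^\perp\subset V$.
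\end{proposition}

One takes for $n$ an integer which brings $\Phi^nM$ as close as possible to $M'$. The precise statement is Prop.~\ref{common}. Now if $M$ is the primitive cohomology of $X$, then $\Phi^nM$ is that of the Frobenius twist $X^{(p^n)}$. Lift this twist to $W$ with period $\omega$. The lattice $M'$ then corresponds to a Galois stable lattice in the cohomology of the generic fiber, and it remains to apply the complex theorem and to reduce modulo $p$.

\paragraph{Outline of the Paper}
Section~2 proves Prop.~\ref{introprop} from the definitions. Section~3 discusses Frobenius twists and states the results that we quote: the local Torelli theorem, the basic theorems of integral $p$-adic Hodge theory, the complex existence theorem, and Matsumoto's criterion for good reduction. Apart from Fontaine--Laffaille theory, these all enter the proofs in \cite{Yang} or \cite{BY} as well. No result proved in either of those two papers is used. Theorem~\ref{main} is proved in Section~4, and Section~5 contains two remarks on its hypotheses.

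\paragraph{Notations and Conventions}
\begin{itemize}
\item We set $K_0=W[1/p]$ and fix an algebraic closure $\bar K$. The letter $K$ denotes a finite extension of $K_0$ in $\bar K$, with ring of integers $\sO_K$ and Galois group $G_K$. Its residue field is $k$.
\item From now on every $H^2$ is Tate twisted by $1$, and the twist is not written. Thus Frobenius acts on $H^2_\cris[1/p]$ by $\Phi=\varphi/p$, and the Hodge filtration has jumps $-1,0,1$. We call $\Fil^1$ the \textit{Hodge line}; one has $\Fil^0=(\Fil^1)^\perp$.
\item A \textit{K3 space} over $\sO_K$ is a smooth proper algebraic space whose fibers are K3 surfaces. The fibers are projective schemes.
\item Compositions of isogenies are isogenies. The transpose of an isogeny is an isogeny which induces the inverse isometries.
\end{itemize}

\section{Crystalline Preparations}

Let $V$ be a nondegenerate quadratic space over $K_0$ of dimension at least $3$, and let $\Phi:V\to V$ be a $\sigma$-linear bijection with $\pair{\Phi x}{\Phi y}=\sigma\pair{x}{y}$.

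\paragraph{Distance between Lattices}
For self-dual lattices $A,B\subset V$ put
\[
\delta(A,B)=\mathrm{length}_W\,A/(A\cap B).
\]
The dual of $A\cap B$ is $A+B$. Hence $\delta(A,B)$ is also the length of $(A+B)/A\cong B/(A\cap B)$, and $\delta$ is symmetric. Clearly $\delta(\Phi A,\Phi B)=\delta(A,B)$. Lattices at distance $1$ are neighbors in the sense of Kneser.

\begin{lemma}\label{closer}
Let $L,M,M'$ be self-dual lattices with $\delta(L,M)=1$. If $M\cap M'\subset L$, then $\delta(L,M')<\delta(M,M')$.
\end{lemma}

\begin{proof}
Choose $z\in L\setminus M$, so that $L+M=Wz+M$. Dualizing the hypothesis gives $L\subset M+M'$. Write $z=m+m'$ with $m\in M$ and $m'\in M'$. Then
\[
2\pair{z}{m}=\pair{z}{z}+\pair{m}{m}-\pair{m'}{m'}\in W .
\]
So $m$ pairs integrally with $Wz+M\supset L$, that is, $m\in L$. Therefore $m'=z-m$ lies in $L\cap M'$ but not in $M$, and $L\cap M'$ strictly contains $M\cap M'$.
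\end{proof}

\paragraph{Periods of K3 Crystals}
By a \textit{K3 crystal in $V$} we mean a lattice $M\subset V$ such that $(M,p\Phi)$ is a K3 crystal. The kernel of $p\Phi$ on $M/pM$ is $(M\cap\Phi^{-1}M)/pM$, so Def.~\ref{def:K3} gives
\[
p\Phi^{\pm1}M\subset M,\qquad \delta(M,\Phi^{\pm1}M)=1 .
\]
In particular the image of $p\Phi^{-1}M$ in $M/pM$ is a line. If $u\in p\Phi^{-1}M\setminus pM$, then $M+\Phi^{-1}M=M+Wp^{-1}u$, and by duality
\begin{equation}\label{hyperplane}
M\cap\Phi^{-1}M=\{m\in M:\pair{m}{u}\in pW\}.
\end{equation}

\begin{definition}
A \textit{period} of $M$ is an isotropic vector $\omega\in p\Phi^{-1}M\setminus pM$. It defines a filtration on $V$ by
$\Fil^2=0$, $\Fil^1=K_0\omega$, $\Fil^0=\omega^\perp$, $\Fil^{-1}=V$.
\end{definition}

Recall that a lattice $M$ in a filtered isocrystal over $K_0$ is \textit{strongly divisible} if $\sum_ip^{-i}\Phi(M\cap\Fil^i)=M$.

\begin{lemma}\label{sd}
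A K3 crystal $M$ in $V$ is strongly divisible for the filtration defined by any of its periods $\omega$.
\end{lemma}

\begin{proof}
The vector $\omega$ is primitive in the self-dual lattice $M$, so $\pair{-}{\omega}:M\to W$ is onto. Hence \eqref{hyperplane} reads $M\cap\Phi^{-1}M=(M\cap\omega^\perp)+pM$. As $\Phi^{-1}M$ is generated by this colength one sublattice and $p^{-1}\omega$, we get
$\Phi^{-1}M=p^{-1}W\omega+(M\cap\omega^\perp)+pM$.
\end{proof}

\begin{proposition}\label{common}
Let $M,M'$ be K3 crystals in $V$ with $\delta(\Phi^{\pm1}M,M')\ge\delta(M,M')$ for both signs. Then $M$ and $M'$ have a common period $\omega$. It can be chosen so that it is orthogonal to no element of a given countable set $S\subset V\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $N=M\cap M'$. By Lem.~\ref{closer}, $N$ is contained neither in $\Phi M$ nor in $\Phi^{-1}M$. Since $\delta(\Phi M',M)=\delta(\Phi^{-1}M,M')$, the same lemma shows that $N$ is not contained in $\Phi M'$. A group is not the union of two proper subgroups, so we can choose
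\[
x\in N\setminus(\Phi M\cup\Phi M'),\qquad y\in N\setminus\Phi^{-1}M .
\]
The vector $u=p\Phi^{-1}x$ lies in $p\Phi^{-1}M\setminus pM$ and in $p\Phi^{-1}M'\setminus pM'$. These two sets are stable under translation by $p^2N$. It remains to make $u$ isotropic. We have $\pair{u}{u}\in p^2W$, and $\pair{u}{y}$ is a unit by \eqref{hyperplane}. By Hensel's lemma the equation
\[
p^{-2}\pair{u}{u}+2t\pair{u}{y}+p^2t^2\pair{y}{y}=0
\]
has a solution $t\in W$. Then $\omega=u+p^2ty$ is a common period.

The common periods thus form a nonempty subset of the space $Q$ of nonzero isotropic vectors, and this subset is open in the $p$-adic topology. Since $\dim V\ge3$, the space $Q$ consists of the $K_0$-points of a smooth irreducible variety which lies in no hyperplane. So $Q\cap s^\perp$ is closed and nowhere dense in $Q$ for each $s\in S$, and Baire's theorem gives the last assertion.
\end{proof}

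Prop.~\ref{introprop} follows: choose $n\in\IZ$ minimizing $\delta(\Phi^nM,M')$, and apply Prop.~\ref{common} and Lem.~\ref{sd} to the K3 crystals $\Phi^nM$ and $M'$.

\section{Liftings and Cohomology}

\subsection{Frobenius Twists}

Let $(X,\xi)$ be a quasi-polarized K3 surface of degree $2d$ over $k$. For $n\in\IZ$, let $(X_n,\xi_n)$ be its base change along the automorphism $\sigma^n$ of $k$. This is again a quasi-polarized K3 surface of degree $2d$.

\begin{lemma}\label{twist}
There is an isogeny $f_n:X\isog X_n$ with $f_n^*c_1(\xi_n)=c_1(\xi)$,
\[
f_n^*H^2_\et(X_n,\Zhat)=H^2_\et(X,\Zhat),\qquad f_n^*H^2_\cris(X_n/W)=\Phi^nH^2_\cris(X/W).
\]
\end{lemma}

\begin{proof}
The relative Frobenius $\Fr:X\to X_1$ has degree $p^2$, and $\Fr^*\xi_1=\xi^{\otimes p}$. So $p^{-1}$ times its graph is an isogeny $f_1$ which matches the two Chern classes. As $\Fr$ is a universal homeomorphism, it induces an isomorphism on $\Zhat$-cohomology. On crystalline cohomology it induces the linearization of $\varphi=p\Phi$. This proves the case $n=1$. Isogenies commute with $\Phi$, so the general case follows by composing the isogenies $X_i\isog X_{i+1}$ or their transposes.
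\end{proof}

\subsection{Constructing Liftings}

The crystal $H=H^2_\cris(X/W)$ is a K3 crystal \cite[\S3]{Ogus}. By Mazur's theorem \cite[Thm~8.26]{BO78}, the Hodge line in $H/pH=H^2_\dR(X/k)$ is the image of $p\Phi^{-1}H$. Suppose that $p\nmid d$. Then $H=P^2_\cris(X/W)\oplus Wc_1(\xi)$ and $\Phi$ fixes $c_1(\xi)$. Hence $P^2_\cris(X/W)$ is a K3 crystal, and its periods reduce to generators of the Hodge line.

\begin{theorem}[Local Torelli]\label{lift}
Let $\Omega\subset H$ be an isotropic direct summand of rank $1$ which lifts the Hodge line and is orthogonal to $c_1(\xi)$. Then $(X,\xi)$ lifts to a K3 space with a line bundle $(\sX,\xi)$ over $W$, such that $\Omega$ is the Hodge line of $H^2_\dR(\sX/W)=H$.
\end{theorem}

This is classical. The liftings of the surface from $W/p^n$ to $W/p^{n+1}$ correspond bijectively to the isotropic liftings of its Hodge line, both being torsors under $H^1(X,T_X)$; see \cite[\S2]{DI}, the proof of \cite[Thm~5.3]{NO}, or \cite{LZ}. The line bundle lifts by \cite[Prop.~1.12]{Ogus}. The resulting formal family is algebraizable because quasi-polarized K3 surfaces form a Deligne--Mumford stack \cite[Prop.~2.1]{Maulik}.

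\subsection{Lattices in Galois Representations}

Let $U$ be a crystalline representation of $G_K$, and let $D_\cris(U)$ be its (covariant) filtered isocrystal. A $G_K$-stable $\IZ_p$-lattice $T\subset U$ has a Breuil--Kisin module $\mathfrak M(T)$ over $W[[u]]$, and hence gives a $W$-lattice
\[
\ID(T)=\sigma^*\bigl(\mathfrak M(T)/u\mathfrak M(T)\bigr)\subset D_\cris(U).
\]

\begin{theorem}\label{padic}
\begin{enumerate}[label=\upshape{(\alph*)}]
\item The functor $\ID$ commutes with direct sums, tensor products and duals. It does not change when $K$ is replaced by a finite extension.
\item If $K=K_0$ and the jumps of the filtration lie in an interval of length at most $p-2$, then $\ID$ is a bijection from the $G_K$-stable lattices in $U$ to the strongly divisible lattices in $D_\cris(U)$.
\item If $\sY$ is a K3 space over $\sO_K$, then $H^2_\et(\sY_{\bar K},\IQ_p)$ is crystalline, its $D_\cris$ is $H^2_\cris(\sY_k/W)[1/p]$ with the Hodge filtration of $\sY_K$, and
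\[
\ID\bigl(H^2_\et(\sY_{\bar K},\IZ_p)\bigr)=H^2_\cris(\sY_k/W).
\]
This identification is compatible with the de Rham comparison isomorphism of $\sY_K$, and so with pairings, Chern classes, and correspondences between generic fibers.
\end{enumerate}
\end{theorem}

For (a) see \cite[Thm~1.2.1]{Kisin}, \cite[Prop.~4.34]{BMS} and \cite[\S4.1]{Liu}. Part (b) is the theorem of Fontaine--Laffaille \cite{FL}. The agreement of their correspondence with $\ID$ is in \cite[Prop.~4.1.2]{Liu}; see also \cite{Gao} and \cite{IKY}. Part (c) is \cite[Thm~14.6]{BMS}, and its application to algebraic spaces is explained in \cite[Thm~2.4]{CLL} and \cite[\S11]{IIK}.

\subsection{Complex Isogenies and Their Reductions}

\begin{theorem}\label{complex}
Let $Z$ be a complex projective K3 surface and $\Lambda\subset H^2(Z,\IQ)$ an even unimodular lattice of full rank. There are a projective K3 surface $Y$ and a cycle $g$ on $Z\times Y$ with $\IQ$-coefficients which induces a Hodge isometry $g^*:H^2(Y,\IQ)\to H^2(Z,\IQ)$ with $g^*H^2(Y,\IZ)=\Lambda$.
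\end{theorem}

Indeed, $\Lambda$ has signature $(3,19)$, so it is isometric to the K3 lattice. The surjectivity of the period map \cite[Ch.~7, Thm~4.1]{K3book} gives $Y$, which is projective since it has a line bundle of positive square. Rational Hodge isometries between projective K3 surfaces are algebraic by \cite[Thm~1.1]{Buskin}.

\begin{theorem}[{\cite[Thm~1.1]{Matsumoto}}]\label{good}
Let $Y$ be a K3 surface over $K$ with an ample line bundle $\eta$ such that $p>\eta^2+4$. If $H^2_\et(Y_{\bar K},\IQ_\ell)$ is unramified for some $\ell\ne p$, then after a finite extension of $K$, the surface $Y$ is the generic fiber of a smooth proper algebraic space $\sY$ over $\sO_K$.
\end{theorem}

Such a $\sY$ is a K3 space, since its special fiber has trivial canonical bundle and $\chi(\sO)=2$.

Finally, we use the standard specialization of cycles (\cite[\S20.3]{Fulton}, \cite[App.~B]{GM}). Let $\sX,\sY$ be K3 spaces over $\sO_K$. A line bundle on $\sY_K$ extends to $\sY$, and a codimension $2$ cycle $g$ on $\sX_K\times\sY_K$ specializes to a cycle on $\sX_k\times\sY_k$. The $\ell$-adic and crystalline classes of the specializations correspond to the $\ell$-adic and de Rham classes of the original objects, under smooth proper base change and the Berthelot--Ogus isomorphism. It does not matter here that $\sX\times_{\sO_K}\sY$ may fail to be a scheme. It is regular, so $g$ is a rational combination of classes $\mathrm{ch}_2$ of perfect complexes which extend over it. Chern classes of perfect complexes come from the universal classes of vector bundles \cite{Gillet}, so their compatibility reduces to the case of line bundles \cite[Cor.~3.6]{BO83}.

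\section{Proof of Theorem~\ref{main}}

The hypothesis on $p$ implies that $p\ge5$ and $p\nmid 2d$. Put $M=P^2_\cris(X/W)$ and $V=M[1/p]$, so that $M$ and $M_p$ are K3 crystals in $V$.

\medskip\noindent\textit{Step 1: Twisting.}
Choose $n\in\IZ$ minimizing $\delta(\Phi^nM,M_p)$. By Lem.~\ref{twist} we may replace $(X,\xi)$ by $(X_n,\xi_n)$, transporting $M_p$ and $M^p$ along $f_n$. So we may assume that $n=0$. By Prop.~\ref{common}, $M$ and $M_p$ have a common period $\omega$ which is orthogonal to no nonzero element of the countable set $V\cap c_1(\Pic(X))$.

\medskip\noindent\textit{Step 2: Lifting.}
Let $(\sX,\xi)$ be the lifting over $W$ with Hodge line $W\omega$ given by Thm~\ref{lift}. Then $\Pic(\sX_{\bar K})$ has rank $1$. Indeed, let $\zeta$ be a line bundle on $\sX_{\bar K}$ orthogonal to $\xi$, with specialization $\zeta_0$. The class $c_1(\zeta_0)\in V$ lies in $\Fil^0=\omega^\perp$, so it vanishes by the choice of $\omega$. Hence $\zeta^2=0$, and $\zeta$ is trivial by the Hodge index theorem.

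\medskip\noindent\textit{Step 3: The \'etale lattices.}
Let $U=P^2_\et(\sX_{\bar K},\IQ_p)$, a representation of $G_{K_0}$. By Thm~\ref{padic}(c), $D_\cris(U)$ is $V$ with the filtration defined by $\omega$. The lattice $M_p$ is strongly divisible by Lem.~\ref{sd}, so Thm~\ref{padic}(b) gives a unique $G_{K_0}$-stable lattice $T\subset U$ with $\ID(T)=M_p$. The dual lattice $T^\vee\subset U$ satisfies $\ID(T^\vee)=M_p^\vee=M_p$, so $T$ is self-dual. Therefore
\[
\Lambda_p=T\oplus\IZ_pc_1(\xi)\subset H^2_\et(\sX_{\bar K},\IQ_p)
\]
is self-dual, and $\ID(\Lambda_p)=M_p\oplus Wc_1(\xi)$.

The embedding in (ii) extends to an isometry $\gamma$ of $H^2_\et(X,\IA^p_f)$ which fixes $c_1(\xi)$. Put
\[
\Lambda^p=\gamma\, H^2_\et(X,\Zhat)\subset H^2_\et(X,\IA^p_f)=H^2_\et(\sX_{\bar K},\IA^p_f).
\]
This lattice is even and self-dual, it contains $c_1(\xi)$, and $\Lambda^p\cap c_1(\xi)^\perp=M^p$.

\medskip\noindent\textit{Step 4: An isogeny in characteristic zero.}
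The pair $(\sX_{\bar K},\xi)$ is defined over an algebraically closed subfield of $\bar K$ with the cardinality of the continuum. Identify this subfield with $\IC$, and call the resulting complex surface $Z$. Then
\[
\Lambda=H^2(Z,\IQ)\cap(\Lambda_p\times\Lambda^p)
\]
is an even unimodular lattice with completions $\Lambda_p$ and $\Lambda^p$, and it contains $c_1(\xi)$. Let $Y$ and $g$ be given by Thm~\ref{complex}. By the Lefschetz $(1,1)$-theorem there is a line bundle $\eta$ on $Y$ with $g^*c_1(\eta)=c_1(\xi)$. Like $Z$, the surface $Y$ has Picard rank $1$. So after changing the signs of $g$ and $\eta$ if necessary, $\eta$ is ample, of degree $2d$. Extend scalars to $\bar K$, and choose a finite extension $K/K_0$ over which $Y$, $\eta$ and $g$ are defined.

\medskip\noindent\textit{Step 5: Reduction.}
The cycle $g$ identifies $H^2_\et(Y_{\bar K},\IQ_\ell)$ with $H^2_\et(\sX_{\bar K},\IQ_\ell)$ as representations of $G_K$, for every prime $\ell$. For $\ell\neq p$ the latter is unramified. By Thm~\ref{good}, after enlarging $K$ there is a K3 space $\sY$ over $\sO_K$ with generic fiber $Y$. Let $X'$ be its special fiber, and let $f$ and $\eta_0$ be the specializations of $g$ and $\eta$.

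The action of $f$ on $\IA^p_f$-cohomology is that of $g$, and its action on crystalline cohomology is $D_\cris(g^*)$. Thus $f:X\isog X'$ is an isogeny with $f^*c_1(\eta_0)=c_1(\xi)$ and $f^*H^2_\et(X',\Zhat)=\Lambda^p$. By Thm~\ref{padic}(a) and (c),
\[
f^*H^2_\cris(X'/W)=\ID\bigl(g^*H^2_\et(Y_{\bar K},\IZ_p)\bigr)=\ID(\Lambda_p)=M_p\oplus Wc_1(\xi).
\]

It remains to make $\eta_0$ nef, which we do by the usual reflections, as in \cite[\S6]{Yang}. Since $\eta_0^2>0$, there is a product $w$ of $\pm1$ and of reflections in smooth rational curves $C\subset X'$ such that $\xi'=w(\eta_0)$ is nef (\cite[Lem.~7.9]{Ogus}, \cite[Ch.~8, \S2]{K3book}). The reflection $x\mapsto x+\pair{x}{C}C$ is induced by the cycle $\Delta_{X'}+C\times C$, and it preserves both integral cohomology lattices. Hence $f^*\circ w^{-1}$ is induced by an isogeny. It sends $c_1(\xi')$ to $c_1(\xi)$, and it sends the integral lattices of $X'$ to $M_p\oplus Wc_1(\xi)$ and $\Lambda^p$. Taking orthogonal complements of the Chern classes gives the theorem. \qed

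\section{Further Remarks on Isogenies}

\begin{remark}
Steps 4 and 5 apply to any even self-dual lattice $\Lambda^p\subset H^2_\et(X,\IA^p_f)$ containing $c_1(\xi)$. So for $p>2d+4$ the argument also proves the conjecture on pointed lattices in \cite[\S6]{Yang}, including its components at the primes dividing $2d$.
\end{remark}

\begin{remark}
Apart from the conditions $p\ge5$ and $p\nmid d$, the bound on $p$ is used only to apply Thm~\ref{good} to $Y$. We obtain $2d+4$ because the generic choice of $\omega$ makes $\eta$ itself ample, even if $\xi$ and $\xi'$ are not. If the conclusion of Thm~\ref{good} holds with no bound on the degree, as is conjectured, then the same proof gives Theorem~\ref{main} whenever $p\ge5$ and $p\nmid d$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BO78} P.~Berthelot and A.~Ogus. \textit{Notes on Crystalline Cohomology}. Princeton University Press, 1978.

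\bibitem{BO83} P.~Berthelot and A.~Ogus. $F$-isocrystals and de Rham cohomology, I. \textit{Invent. Math.} 72 (1983).

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze. Integral $p$-adic Hodge theory. \textit{Publ. Math. IH\'ES} 128 (2018).

\bibitem{BY} D.~Bragg and Z.~Yang. Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic. \textit{Algebra Number Theory} 17 (2023). Numbering as in arXiv:2102.01193.

\bibitem{Buskin} N.~Buskin. Every rational Hodge isometry between two K3 surfaces is algebraic. \textit{J. reine angew. Math.} 755 (2019).

\bibitem{CLL} B.~Chiarellotto, C.~Lazda and C.~Liedtke. A N\'eron--Ogg--Shafarevich criterion for K3 surfaces. \textit{Proc. Lond. Math. Soc.} 119 (2019).

\bibitem{DI} P.~Deligne, with L.~Illusie. Cristaux ordinaires et coordonn\'ees canoniques. In \textit{Surfaces alg\'ebriques}, Lecture Notes in Math. 868, Springer, 1981.

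\bibitem{FL} J.-M.~Fontaine and G.~Laffaille. Construction de repr\'esentations $p$-adiques. \textit{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).

\bibitem{Fulton} W.~Fulton. \textit{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{Gao} H.~Gao. Fontaine--Laffaille modules and strongly divisible modules. \textit{Ann. Math. Qu\'ebec} 43 (2019).

\bibitem{Gillet} H.~Gillet. Riemann--Roch theorems for higher algebraic $K$-theory. \textit{Adv. Math.} 40 (1981).

\bibitem{GM} H.~Gillet and W.~Messing. Cycle classes and Riemann--Roch for crystalline cohomology. \textit{Duke Math. J.} 55 (1987).

\bibitem{K3book} D.~Huybrechts. \textit{Lectures on K3 Surfaces}. Cambridge University Press, 2016.

\bibitem{IKY} N.~Imai, H.~Kato and A.~Youcis. An integral analogue of Fontaine's crystalline functor. arXiv:2504.16282.

\bibitem{IIK} K.~Ito, T.~Ito and T.~Koshikawa. CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture. \textit{Forum Math. Sigma} 9 (2021).

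\bibitem{Kisin} M.~Kisin. Integral models for Shimura varieties of abelian type. \textit{J. Amer. Math. Soc.} 23 (2010).

\bibitem{Modp} M.~Kisin. Mod $p$ points on Shimura varieties of abelian type. \textit{J. Amer. Math. Soc.} 30 (2017).

\bibitem{LZ} A.~Langer and T.~Zink. Grothendieck--Messing deformation theory for varieties of K3 type. \textit{Tunis. J. Math.} 1 (2019).

\bibitem{Liu} T.~Liu. Compatibility of Kisin modules for different uniformizers. \textit{J. reine angew. Math.} 740 (2018).

\bibitem{Matsumoto} Y.~Matsumoto. Good reduction criterion for K3 surfaces. \textit{Math. Z.} 279 (2015).

\bibitem{Maulik} D.~Maulik. Supersingular K3 surfaces for large primes. \textit{Duke Math. J.} 163 (2014).

\bibitem{NO} N.~Nygaard and A.~Ogus. Tate's conjecture for K3 surfaces of finite height. \textit{Ann. of Math.} 122 (1985).

\bibitem{Ogus} A.~Ogus. Supersingular K3 crystals. \textit{Ast\'erisque} 64 (1979).

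\bibitem{Yang} Z.~Yang. Isogenies between K3 surfaces over $\bar{\IF}_p$. arXiv:1810.08546.

\end{thebibliography}}

\end{document}
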